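\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sExt}{{\mathcal E}xt}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\lra}{\longrightarrow}

\title[Rank-2 sheaves on sections of the spinor tenfold]
{Syzygies and rank-2 sheaves on singular\\ linear sections of the spinor tenfold}
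\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iliev and Markushevich identified the moduli space of stable rank-2 bundles with $c_1=1$, $c_2=5$ on a generic prime Fano threefold of genus 7 with the orthogonal linear section of the spinor tenfold. This is now known for all smooth complex threefolds of the family. It is proved here that the identification holds, as an isomorphism of schemes, for every linear section of the expected dimension, in any characteristic. The section may be reducible or non-reduced, and no condition is imposed on the orthogonal section. The result is valid in every positive dimension, a Brill--Noether scheme replacing the moduli space in dimension 1, and over any noetherian base.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Few moduli spaces of sheaves on Fano threefolds of index 1 are known explicitly. One of them comes from the self-duality of the spinor tenfold $\Sigma\subset\PP(S^+)=\PP^{15}$. Let $\Sigma^-\subset\PP(S^-)$ be the dual tenfold. A subspace $A\subset S^+$ of dimension $n+6$, $n\geq1$, defines two schemes
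\[
X=\Sigma\cap\PP(A),\qquad \check X=\Sigma^-\cap\PP(A^\perp).
\]
We call $X$ a \emph{proper section} if it has the expected dimension $n$. For $n=1,2,3$, a smooth proper section is a canonical curve, a K3 surface, resp.\ a prime Fano threefold of genus 7.

Iliev and Markushevich \cite[Theorem 0.1]{IM} proved that $M_X(2;1,5)\simeq\check X$ for a generic complex threefold $X$, and conjectured the same for every smooth one. They gave analogous statements for generic K3 surfaces and curves, refining results of Mukai \cite{Mu2}. The case of all smooth complex threefolds is settled by the work of Kuznetsov \cite{K1} and Brambilla--Faenzi \cite{BF}, and smooth families are treated in \cite{K3}. For bundles of rank 2 and degree 12 with five sections on smooth curves, see also \cite{LN}.

Less is known about singular sections. Mukai discusses some one-nodal examples in \cite[\S8]{Mu2}. In characteristic zero, homological projective duality \cite[\S6.2]{K2} relates the derived categories of $X$ and $\check X$ when both have the expected dimension, but it does not determine the semistable sheaves.

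In the present paper we treat all proper sections. Since rank and Chern classes are not available in this generality, we fix only the Hilbert polynomial
\[
P_n(t)=5\binom{t+n}{n}+14\binom{t+n-1}{n}+5\binom{t+n-2}{n}.
\]
For $n\geq2$, let $M_X$ be the moduli scheme of all semistable sheaves on $X$ with Hilbert polynomial $P_n$, in the sense of Gieseker and Simpson \cite{HL}. On a smooth threefold, $P_3(t)=4(t+1)^3+(t+1)$ corresponds to rank 2 and $(c_1,c_2,c_3)=(1,5,0)$. For $n=1$, let $M_X$ be the Brill--Noether scheme of semistable sheaves with Hilbert polynomial $P_1(t)=24t$ and $h^0\geq5$; the determinant is not fixed. Each point $w\in\check X$ defines a sheaf $E_w$ on $X$ (see Section \ref{sheaves}), which for smooth $X$ is the bundle constructed in \cite{IM}. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be any proper section of $\Sigma$ of dimension $n\geq1$, over an algebraically closed field of any characteristic. Then $w\mapsto E_w$ is an isomorphism of schemes
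\[
\check X\simeq M_X .
\]
The moduli space $M_X$ is fine, and all the sheaves it parametrizes are slope stable, globally generated and arithmetically Cohen--Macaulay.
\end{theorem}

Theorem \ref{families} gives the same isomorphism over an arbitrary noetherian base. Properness is the only hypothesis, and it is necessary. The moduli space can be non-reduced or of excess dimension (Remark \ref{examples}). We also show that the polynomial $P_n$ is maximal.

\begin{theorem}\label{maximal}
Let $X$ be a proper section of dimension $n\geq2$. Let $F$ be a slope semistable sheaf on $X$ such that $\chi(F(t))-P_n(t)$ has degree at most $n-2$. If $\chi(F(t))\geq P_n(t)$ for $t\gg0$, then $F\simeq E_w$ for some $w\in\check X$.
\end{theorem}

The arguments of \cite{IM} and \cite{BF} pass through a smooth K3 section of Picard number 1, which need not exist here. We use instead the syzygies of the ten quadrics defining $X$, which behave in the same way on all proper sections. The main point is Proposition \ref{five}: if $h\leq5$ of these quadrics have at least $h$ linear syzygies, then they are the five quadrics attached to a point of $\check X$. This yields a sharp Clifford theorem on curve sections. Elementary transformations along a hyperplane then carry it to higher dimensions.

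Several ingredients come from earlier work. The presentation of $E_w$ as a cokernel is Kuznetsov's \cite{K1}. The link between syzygies of Pfaffian type and rank-2 bundles is studied in \cite{vB} and \cite{ES}. The use of elementary transformations is modelled on the restriction theorems of Bogomolov and Langer \cite{HL}, \cite{L}.

In Section \ref{spinors}, we recall the spinor formulas and compute the cohomology of the tautological bundle.

In Section \ref{syzygies}, we determine the syzygies of low degree of a proper section and prove Proposition \ref{five}.

In Section \ref{sheaves}, we define the sheaves $E_w$ and prove their stability.

In Sections \ref{curves} and \ref{restriction}, we show that they are the only points of $M_X$, first for $n=1$ and then for $n\geq2$. The latter section contains the proof of Theorem \ref{maximal}.

In Section \ref{scheme}, we pass to families and complete the proof of Theorem \ref{main}.

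\section{Spinors and the tautological bundle}\label{spinors}

Our references for spinors are \cite{C} and \cite{Mu1}. Until Section \ref{scheme} we work over an algebraically closed field $k$, but all the formulas below have integer coefficients.

Let $V$ be the space with basis $v_{\pm1},\dots,v_{\pm5}$, quadratic form $Q(\sum t_iv_i)=\sum_{i>0}t_it_{-i}$ and polar form $(\ ,\ )$. Let $S^+$, $S^-$ be the even and odd parts of the exterior algebra on $v_1,\dots,v_5$, with its monomial basis $e_I$, $I\subset\{1,\dots,5\}$. The Clifford multiplication $V\otimes S^\pm\to S^\mp$ satisfies $v(vs)=Q(v)s$. It is self-adjoint for a symmetric form $\langle\ ,\ \rangle$ which identifies $S^-$ with the dual of $S^+$. Define a symmetric bilinear map $\gamma:S^+\times S^+\to V$ by
\[
(\gamma(s,s'),v)=\langle vs,s'\rangle .
\]
Call two even subsets $I,J$ \emph{adjacent} if their symmetric difference is the complement of one index $i$. In this case $\gamma(e_I,e_J)$ equals $\pm v_i$ if $i\in I$ and $\pm v_{-i}$ if $i\notin I$. Otherwise $\gamma(e_I,e_J)=0$. Thus $\gamma$ is the polar form of the quadratic map
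\[
q:S^+\to V,\qquad q\Big(\sum t_Ie_I\Big)=\sum_{\{I,J\}}t_It_J\,\gamma(e_I,e_J),
\]
and $\gamma(s,s)=2q(s)$. One has $q(s)s=0$. The Clifford relation gives, for $u,v\in V$, $w\in S^-$ and $s\in S^+$,
\begin{equation}\label{cliff}
(\gamma(vw,s),u)=(u,v)\langle w,s\rangle-\langle uw,vs\rangle .
\end{equation}
It follows that
\begin{equation}\label{ident}
Q(q(s))=0,\qquad (q(s),\gamma(s',s))=0,\qquad \gamma(q(s)w,s)=\langle w,s\rangle\, q(s).
\end{equation}

For a nonzero $s\in S^\pm$, the subspace $L_s=\{v\in V\mid vs=0\}$ is isotropic of dimension 5 or 1. In the first case $s$ is called \emph{pure}, and $L_s$ determines $s$ up to a scalar. The pure spinors form the tenfolds $\Sigma\subset\PP(S^+)$ and $\Sigma^-\subset\PP(S^-)$. The map $s\mapsto L_s$ identifies them, over $\mathbb Z$, with the two components of the Grassmannian of isotropic 5-spaces. We do not distinguish a point from a spinor representing it. By the definition of $\gamma$,
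\begin{equation}\label{image}
\gamma(S^+,s)=L_s^\perp\qquad(0\neq s\in S^+).
\end{equation}
For $w\in\Sigma^-$, put $T_w=Vw\subset S^+$. This space has dimension 5. As $vw$ is killed by $L_w\cap v^\perp$, we have $\PP(T_w)\subset\Sigma$. Taking $u\in L_w=L_w^\perp$ in \eqref{cliff}, we get
\begin{equation}\label{congr}
\gamma(vw,s)\equiv\langle w,s\rangle\,v\pmod{L_w}.
\end{equation}

In every characteristic, the ten components of $q$ generate the ideal of $\Sigma$, the coordinate ring is Gorenstein with Hilbert series $(1+5z+5z^2+z^3)/(1-z)^{11}$, and $\omega_\Sigma=\OO(-8)$; see \cite{Mu1} and \cite[Chapter 3]{BK}. The spaces $L_x$, $x\in\Sigma$, are the fibres of a bundle $\UU$ with $\det\UU^\vee=\OO(2)$, and there is an exact sequence
\begin{equation}\label{taut}
0\lra\UU\lra V\otimes\OO\lra\UU^\vee\lra0 .
\end{equation}
We write $\Gamma_*(F)=\bigoplus_tH^0(F(t))$.

\begin{lemma}\label{acm}
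The modules $\Gamma_*(\UU^\vee)$ and $\Gamma_*(\UU(1))$ are Cohen--Macaulay and vanish in negative degrees. One has $H^0(\UU^\vee)=V$ and $H^0(\UU(1))=S^+$, a spinor $s$ giving the section $\gamma(s,\cdot)$. The module $\Gamma_*(\UU^\vee)$ is generated by $V$ and has Hilbert series $(10+34z+16z^2)/(1-z)^{11}$.
\end{lemma}

\begin{proof}
Let $Q^8\subset\PP(V)$ be the quadric $Q=0$. Consider the flag varieties of lines and of hyperplanes in the fibres of $\UU$, embedded in $\Sigma\times Q^8$ and $\Sigma\times\Sigma^-$. The direct images on $\Sigma$ of the line bundle $\OO(0,1)$ are $\UU^\vee$ and $\UU(1)$ respectively. This gives the two spaces of sections. By Kempf's vanishing theorem, $\UU^\vee(t)$ and $\UU(t+1)$ have no higher cohomology for $t\geq0$.

The first flag variety is fibred over $Q^8$ in six-dimensional quadrics, so $\UU^\vee(-t)$ has no cohomology for $1\leq t\leq5$. By \eqref{taut}, neither has $\UU(-t)$ for $0\leq t\leq5$. Serre duality now shows that no twist of $\UU$ or $\UU^\vee$ has intermediate cohomology. Hence the modules are Cohen--Macaulay, and $V$ generates $\Gamma_*(\UU^\vee)$. Finally, $h^{10}(\UU^\vee(t))$ is $0$ for $t\geq-8$ and $16$ for $t=-9$. So the numerator of the Hilbert series is $10+cz+16z^2$, and its value at $z=1$ is $5\cdot12$.
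\end{proof}

\section{Syzygies of linear sections}\label{syzygies}

From now on $X=\Sigma\cap\PP(A)$ is a proper section of dimension $n\geq1$. Put $B=A^\perp\subset S^-$ and $R=\Sym A^*$. A basis of $B$ is a regular sequence on the coordinate ring of $\Sigma$ and on the modules of Lemma \ref{acm}, and the quotients have depth $n+1\geq2$. Hence $X$ is Gorenstein, $\omega_X=\OO_X(2-n)$, its ideal $I_X\subset R$ is generated by the components of $q$, and
\[
\Gamma_*(\OO_X)=R/I_X,\qquad H^0(X,\UU^\vee)=V,\qquad H^0(X,\UU(1))=S^+ .
\]
We regard the elements of $R$ as functions of $a\in A$. By \eqref{ident}, the maps
\begin{gather*}
d_1(v)=(v,q(a)),\qquad d_2(\lambda,f)=\gamma(\lambda,a)-f\,q(a),\\
d_3(w,g)=\big(q(a)w+ga,\ \langle w,a\rangle+2g\big)
\end{gather*}
define a complex
\begin{equation}\label{complex}
\begin{matrix}S^-\otimes R(-5)\\ \oplus\\ R(-4)\end{matrix}
\ \xrightarrow{d_3}\
\begin{matrix}S^+\otimes R(-3)\\ \oplus\\ R(-4)\end{matrix}
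\ \xrightarrow{d_2}\ V\otimes R(-2)\ \xrightarrow{d_1}\ R .
\end{equation}
The two summands $R(-4)$ cancel unless the characteristic is 2. In that case they account for the extra syzygy found by Schreyer \cite{S}.

\begin{lemma}\label{exact}
In degrees $\leq5$, the complex \eqref{complex} is exact at its two middle terms.
\end{lemma}

\begin{proof}
It suffices to treat $A=S^+$. Indeed, the complex is then the beginning of a free resolution of the coordinate ring of $\Sigma$, up to generators of degree $\geq6$, and this resolution stays exact modulo the regular sequence $B$.

Suppose that $\gamma(\lambda(a),a)=f(a)q(a)$, with $\lambda$ homogeneous of degree $d\leq2$. Differentiating at $x\in\Sigma$ in the direction $s$, we get
\[
\gamma(\lambda(x),s)=f(x)\gamma(s,x)-\gamma(d\lambda_x(s),x)\in L_x .
\]
As this holds for all $s$, the spinor $\lambda(x)$ is killed by $L_x$, so it is a multiple of $x$. Thus $\lambda|_\Sigma$ is a section of the subbundle $\OO(d-1)\subset S^+\otimes\OO(d)$. That is, $\lambda\equiv ga$ modulo $I_\Sigma$ for a form $g$ of degree $d-1$ (zero if $d=0$). If $d\leq1$, this gives $(\lambda,f)=d_3(0,g)$.

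Let $d=2$. After subtracting $d_3(f-2g,g)$, we may assume that $f=0$ and $\lambda=\sigma\circ q$ for a linear map $\sigma:V\to S^+$. We claim that $\sigma=0$. Let $I,J$ be adjacent, with $\gamma(e_I,e_J)=\pm v_j$. Substituting $a=te_I+t'e_J$, we find $\gamma(\sigma(v_j),e_I)=0$. This means that the coordinates of $\sigma(v_j)$ at the five subsets adjacent to $I$ vanish. For $j=i>0$ we may take any $I$ containing $i$, and for $j=-i$ any $I$ not containing $i$. Every even subset is adjacent to subsets of both kinds, so $\sigma=0$. This proves exactness at the source of $d_2$.

Let $b_{ij}$ be the graded Betti numbers of the coordinate ring. The Hilbert series gives $b_{23}=16$, so the linear syzygies are exactly the $\gamma(s,a)$, $s\in S^+$. Gorenstein duality $b_{ij}=b_{5-i,8-j}$ gives $b_{2j}=0$ for $j\geq5$, and $b_{24}=b_{34}$. The number $b_{34}$ is the dimension of the space of linear $\lambda$ with $\gamma(\lambda(a),a)=0$. By the above, it is $1$ in characteristic 2 and $0$ otherwise. In characteristic 2 the missing generator is $q(a)$, since $\gamma(\lambda(a),a)=q(a)$ would imply $1=2g$. Hence $\ker d_1$ is the image of $d_2$.
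\end{proof}

In particular, the ten components of $q$ remain linearly independent on $A$.

\begin{lemma}\label{factor}
Three linearly independent quadrics of $I_X$ have no common linear factor.
\end{lemma}

\begin{proof}
Suppose that $d_1(u_i)=yz_i$, $i=1,2,3$, are independent. By Lemma \ref{exact}, there are nonzero $s_i\in S^+$ with $z_ju_l-z_lu_j=\gamma(s_i,a)$ for the cyclic permutations $(i,j,l)$. Then $\lambda=\sum z_is_i$ is nonzero and $\gamma(\lambda,a)=0$. By the same lemma, $\lambda(a)$ is a constant multiple of $a$. This is impossible, as the values of $\lambda$ span a space of dimension at most 3.
\end{proof}

For a subspace $T\subset S^+$, let $\gamma(T,A)$ be the span of the vectors $\gamma(s,a)$, $s\in T$, $a\in A$. An inclusion $\gamma(T,A)\subset L$ says that the syzygies in $T$ involve only the quadrics in $L$. By \eqref{congr}, $\gamma(T_w,A)\subset L_w$ for every $w\in\check X$.

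\begin{proposition}\label{five}
Let $T\subset S^+$ and $L\subset V$ be subspaces such that
\[
\gamma(T,A)\subset L,\qquad 0<\dim L\leq\min(5,\dim T).
\]
Then $(L,T)=(L_w,T_w)$ for some $w\in\check X$. Moreover $\gamma(T,A)=L$, and $\gamma(T,a)$ is a hyperplane in $L$ for general $a\in A$.
\end{proposition}

\begin{proof}
Choose a nonzero subspace $T'\subset T$ of minimal dimension $h$ such that $L'=\gamma(T',A)$ has dimension at most $h$. Then $h\leq5$. By Lemma \ref{exact}, $L'\neq0$, and by minimality $\dim L'=h$. Consider the square matrix of linear forms $M(a)=\gamma(\cdot,a):T'\to L'$, and let $\rho$ be its generic rank. The covector $\pi(a)=(q(a),\cdot)\in L'^*$ has $h$ independent quadrics of $I_X$ as its components, and $\pi M=0$. Hence $0<\rho<h$.

The matrix $\wedge^\rho M$ has rank 1. By unique factorization, $\wedge^\rho M=c\,\xi\otimes\eta$, where $c\in R$ and each of
\[
\xi\in\wedge^{h-\rho}T'\otimes R_\alpha,\qquad \eta\in\wedge^\rho L'\otimes R_\beta
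\]
has coprime components. For general $a$, these are the Pl\"ucker vectors of the kernel and of the image of $M(a)$. We have $\alpha+\beta\leq\rho\leq4$.

Contracting $\xi$ with a suitable element of $\wedge^{h-\rho-1}T'^*$, we get a nonzero $\lambda\in T'\otimes R_\alpha$ with $\gamma(\lambda,a)=0$. Since $A\not\subset T'$, Lemma \ref{exact} shows that $\alpha\geq2$. In particular $\rho\geq2$ and $h\geq3$.

We claim that $\beta\geq2$. The images of the $M(a)$ span $L'$, so $\beta\neq0$. If $\beta=1$, the general images belong to a linear subspace of the Grassmannian $G(\rho,L')$. So either they contain a fixed $(\rho-1)$-dimensional space, or they lie in a fixed $(\rho+1)$-dimensional one. In the first case $\pi$ vanishes on a constant nonzero vector, contrary to the independence of its components. In the second case $h=\rho+1$, and $\pi$ is the product of $\eta$ by a linear form, contrary to Lemma \ref{factor}.

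Thus $\alpha=\beta=2$, $\rho=4$, $h=5$ and $L'=L$. By Lemma \ref{exact},
\[
\lambda=q(a)w+ga,\qquad w|_A=-2g,
\]
for some $w\in S^-$ and $g\in A^*$. Here $w\neq0$, because $A\not\subset T'$.

Suppose that $g\neq0$. Pairing $\lambda$ with any $y\in T'^\perp\subset S^-$, we see that $gy\in I_X$. The restrictions of these $y$ to $A$ form a space of dimension $n+6-\dim(A\cap T')$, which is at most 2 by Lemma \ref{factor}. Hence $n=1$ and $T'\subset A$. Then $q(a)w\in A$ for all $a$, so $Vw\subset A$. As $\dim A=7<9$, the spinor $w$ is pure, and the curve $X$ contains $\PP(T_w)=\PP^4$. This is absurd.

So $g=0$, $w\in B$ and $Vw\subset T'$. Therefore $w$ is pure, $w\in\check X$ and $T'=T_w$. By \eqref{congr}, $L=L_w$. Finally, any 5-dimensional subspace of $T$ could have been chosen as $T'$, and $L$ determines the point $w$. Hence $T=T_w$.
\end{proof}

\section{The sheaves $E_w$}\label{sheaves}

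For $w\in\Sigma^-$, put
\[
\EE_w=\coker(L_w\otimes\OO_\Sigma\to\UU^\vee)=(V\otimes\OO_\Sigma)/(\UU+L_w\otimes\OO_\Sigma).
\]
Its fibre at $x$ is dual to $L_x\cap L_w$. By \eqref{congr}, $\EE_w$ is annihilated by the linear form $w$, so it is a sheaf on the hyperplane section $H_w=\{w=0\}$ of $\Sigma$. For $w\in\check X$ we have $X\subset H_w$, and we define $E_w=\EE_w\otimes\OO_X$. For a sheaf $F$ on $X$, write $F^D=\sHom(F,\OO_X(1))$.

\begin{lemma}\label{basic}
For $w\in\check X$, the module $\Gamma_*(E_w)$ is Cohen--Macaulay, is generated by $H^0(E_w)=V/L_w$, and has Hilbert series $(5+14z+5z^2)/(1-z)^{n+1}$. In particular, $E_w$ has Hilbert polynomial $P_n$, and $H^i(E_w(t))=0$ for $i>0$, $t\geq2-n$. Moreover $E_w^D\simeq E_w$.
\end{lemma}

\begin{proof}
The map $L_w\otimes\OO_\Sigma\to\UU^\vee$ is an isomorphism off $H_w$, hence injective. By Lemma \ref{acm}, $\Gamma_*(\EE_w)$ is Cohen--Macaulay of dimension 10 and is generated by $V/L_w$. Its Hilbert series is
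\[
\frac{(10+34z+16z^2)-5(1+5z+5z^2+z^3)}{(1-z)^{11}}=\frac{5+14z+5z^2}{(1-z)^{10}} .
\]
Complete $w$ to a basis of $B$. As $X$ is proper, the $9-n$ added forms are a regular sequence on this module, and the quotient is $\Gamma_*(E_w)$. Dualizing the resolution of $\EE_w$ gives
\[
\sHom(\EE_w,\OO_{H_w}(1))\simeq\sExt^1_\Sigma(\EE_w,\OO_\Sigma)\simeq\coker\big(\UU\to(V/L_w)\otimes\OO_\Sigma\big)=\EE_w .
\]
On a Gorenstein scheme, duality of maximal Cohen--Macaulay sheaves commutes with reduction modulo a regular sequence. So $E_w^D\simeq E_w$.
\end{proof}

By a \emph{pure} sheaf on $X$ we mean a sheaf of pure dimension $n$. For any coherent $F$ and $0\leq j\leq n$, let $\chi_j(F)$ be the value at $0$ of the polynomial obtained from $\chi(F(t))$ by applying $n-j$ times the operator $P(t)\mapsto P(t)-P(t-1)$. It is the Euler characteristic of the restriction of $F$ to a general $j$-dimensional linear section. Thus $\chi_0$ is the multiplicity. The slope of a pure sheaf is $\nu=\chi_1/\chi_0$, and $\nu(F(1))=\nu(F)+1$. Slope stability is tested on subsheaves of smaller multiplicity. We have
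\[
\chi_0(\OO_X)=12,\quad\nu(\OO_X)=-\tfrac12,\qquad \chi_0(E_w)=24,\quad\nu(E_w)=0 .
\]
If $n=1$, then $G\mapsto G^D$ is an exact duality on pure sheaves, and $h^i(G^D)=h^{1-i}(G)$.

\begin{lemma}\label{quotient}
Let $n=1$, and let $G\neq0$ be a pure quotient of $\UU^\vee|_X$. If $\chi(G)\leq0$ and the map $V\to H^0(G)$ has rank at most $5$, then $G\simeq E_w$ for some $w\in\check X$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $V\to H^0(G)$. Put $L=K^\perp$ and $T=H^0(G^D)\subset H^0(X,\UU(1))=S^+$. For $s\in T$, the corresponding map $\UU^\vee\to\OO_X(1)$ kills $K$. This means that $\gamma(T,A)\subset L$. Also $0<\dim L\leq5$ and
\[
\dim T=h^1(G)\geq h^0(G)\geq\dim L .
\]
By Proposition \ref{five}, $K=L=L_w$ and $T=T_w$ for some $w\in\check X$. Hence $G$ is a quotient of $E_w$, and the subsheaf $G^D\subset E_w^D\simeq E_w$ has five independent sections. These generate $E_w^D$, so $G=E_w$.
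\end{proof}

\begin{proposition}\label{stable}
The sheaves $E_w$ and $\OO_X$ are slope stable.
\end{proposition}

\begin{proof}
A destabilizing quotient would restrict to a destabilizing quotient on a general curve section. So we may assume that $n=1$. The stability of $E_w$ then follows from Lemma \ref{quotient}.

Let $\OO_D=\OO_X/J$ be a pure quotient with $D\neq\varnothing$ and $J\neq0$. Consider the subspaces $W=H^0(J(1))$ and $W'=\Hom(\OO_D,\OO_X(1))$ of $A^*$. By duality, $h^1(\OO_D)=\dim W'$ and $h^1(\OO_D(1))=\dim\Hom(\OO_D,\OO_X)=0$. Thus
\[
2\chi(\OO_D)+\chi_0(\OO_D)=\chi(\OO_D)+\chi(\OO_D(1))\geq(1-\dim W')+(7-\dim W).
\]
We have $W\cdot W'\subset I_X$. By Lemma \ref{factor}, either one of $W,W'$ is zero or both have dimension at most 2. So the right-hand side is positive, and $\nu(\OO_D)>-\frac12$.
\end{proof}

For a sheaf $F$ on $X$, consider the multiplication map
\[
\mu_F:V\otimes H^0(F)\lra H^0(\UU^\vee\otimes F).
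\]
By \eqref{taut}, its kernel is $\Hom(\UU^\vee,F)$. We say that $F$ has \emph{property} (P) if $\mu_F$ is surjective with one-dimensional kernel and $H^0(\UU^\vee\otimes F(-t))=0$ for all $t\geq1$.

\begin{lemma}\label{lift}
{\rm(i)} Let $n\geq2$, let $F$ be pure, and let $Y\subset X$ be a hyperplane section of dimension $n-1$. Assume that $F|_Y$ has property {\rm(P)} and that $H^0(F)\to H^0(F|_Y)$ is bijective. Then $F$ has property {\rm(P)}, and $\Hom(\UU^\vee,F)\to\Hom(\UU^\vee,F|_Y)$ is bijective.

{\rm(ii)} For every $n\geq1$ and $w\in\check X$, the sheaf $E_w$ has property {\rm(P)}.
\end{lemma}

\begin{proof}
(i) For $t\geq1$, the restriction sequence gives
\[
H^0(\UU^\vee\otimes F(-t-1))\simeq H^0(\UU^\vee\otimes F(-t)).
\]
By purity these groups vanish for large $t$, hence for all $t\geq1$. So $H^0(\UU^\vee\otimes F)$ injects into $H^0(\UU^\vee\otimes F|_Y)$. The assertions follow by comparing $\mu_F$ with $\mu_{F|_Y}$.

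(ii) By (i) we may assume that $n=1$. Let $G$ be either $\UU^\vee|_X$ or $E_w$, and let $(L,T)$ be $(V,S^+)$, resp.\ $(L_w,T_w)$. Then $H^0(G)=L^*$ and $H^0(G^D)=T$. We claim that $\Hom(\UU^\vee,G)=k$.

A map $\varphi:\UU^\vee\to G$ is determined by the induced map $f:V\to L^*$. For $s\in T$, the composite $s\circ\varphi$ is an element $s'\in S^+$, and
\[
f(v)\big(\gamma(s,a)\big)=(v,\gamma(s',a))\qquad(v\in V,\ a\in A).
\]
Put $v=q(a)$. By \eqref{ident}, $f(q(a))$ vanishes on $\gamma(T,a)$. For general $a$ this is a hyperplane of $L$, by \eqref{image}, resp.\ Proposition \ref{five}. So $f(q(a))$ is proportional to $\pi(a)=(q(a),\cdot)|_L$. Both are quadratic in $a$, and the components of $\pi$ are coprime by Lemma \ref{factor}. Hence the ratio is constant. As the $q(a)$ span $V$, the claim follows.

In particular $\UU^\vee|_X$ is simple, so it receives no nonzero map from its proper quotient $E_w$. Since $E_w(-1)\simeq\sHom(E_w,\OO_X)$, we get $H^0(\UU^\vee\otimes E_w(-t))=0$ for $t=1$, and hence for $t\geq1$. Finally, by Riemann--Roch and duality,
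\[
h^0(\UU^\vee\otimes E_w)=48+\dim\Hom(\UU^\vee,E_w^D)=49 .
\]
The source of $\mu_{E_w}$ has dimension 50 and its kernel has dimension 1, so it is surjective.
\end{proof}

\section{A Clifford theorem on curve sections}\label{curves}

\begin{theorem}\label{clifford}
Let $n=1$. Let $G$ be a sheaf on $X$ of multiplicity $m\leq24$, all of whose subsheaves have $\chi\leq0$. Then either $5h^0(G)\leq m$, or $G\simeq E_w$ for some $w\in\check X$.
\end{theorem}

\begin{proof}
We may assume that $G\neq0$. The hypothesis implies that $G$ is pure.

\emph{First case: $\chi(G)=0$.} Then $G$ and $G^D$ are semistable and have the same number $h$ of sections. Assume that $5h>m$. As $\det\UU^\vee=\OO(2)$, we have $\chi(\UU^\vee\otimes G)=2m$. The map $\mu_G$ and duality give
\[
10h\leq\dim\Hom(\UU^\vee,G)+2m+\dim\Hom(\UU^\vee,G^D).
\]
Since $E_w^D\simeq E_w$, we are free to replace $G$ by $G^D$. So we may assume that
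\[
\dim\Hom(\UU^\vee,G)\geq5h-m>\max\{0,\,5(h-5)\}.
\]
The right-hand side is the codimension of the cone of maps of rank $\leq5$ in $\Hom(V,H^0(G))$. The linear subspace $\Hom(\UU^\vee,G)$ therefore contains a nonzero element $\varphi$ of this cone. By Lemma \ref{quotient}, the image of $\varphi:\UU^\vee\to G$ is some $E_w$. As $m\leq24$ and $\chi(G)=\chi(E_w)$, it is the whole of $G$.

\emph{Second case: $\chi(G)<0$.} We prove that $5h^0(G)\leq m$ by induction on $m$ and, for fixed $m$, on $-\chi(G)$.

Suppose that $G$ has a nonzero subsheaf $G_0$ with $\chi(G_0)=0$. Then $G_0$ and $G/G_0$ are nonzero and satisfy the hypothesis, so both have multiplicity less than $m$. The inequality holds for them, hence for $G$.

Otherwise all nonzero subsheaves of $G$ have $\chi<0$. Dualizing a subsheaf of colength 1 of $G^D$, we obtain a pure sheaf $G'\supset G$ with $\chi(G')=\chi(G)+1$. All subsheaves of $G'$ have $\chi\leq0$. By induction or by the first case, either $5h^0(G')\leq m$, and we are done, or $G'\simeq E_w$. In the latter case $m=24$, and $h^0(G)\leq4$ because $E_w$ is generated by its five sections.
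\end{proof}

Together with Proposition \ref{stable}, this shows that for $n=1$ the points of $M_X$ are exactly the sheaves $E_w$.

\section{Restriction to hyperplane sections}\label{restriction}

In this section $n\geq2$. We will use the formulas
\[
\chi_2(F(-1))=\chi_2(F)-\chi_1(F),\qquad \chi_2(F(1))=\chi_2(F)+\chi_1(F(1)).
\]

\begin{definition}
A pure sheaf is \emph{balanced} if all its Harder--Narasimhan slopes lie in $[-1,0]$. It is \emph{extremal} if moreover $\chi_2$ is maximal among the balanced sheaves on $X$ of the same multiplicity.
\end{definition}

This maximum exists. Indeed, as $X$ is Gorenstein, a pure sheaf $F$ embeds in $F^{\vee\vee}$ with cokernel of codimension $\geq2$. So passing to $F^{\vee\vee}$ preserves the slopes and does not decrease $\chi_2$. For a balanced sheaf, $-\chi_0\leq\chi_1\leq0$. It remains to apply Langer's theorem \cite[Theorem 4.4]{L}: on a polarized projective scheme, the pure sheaves satisfying Serre's condition $S_2$, with $\chi_0,\chi_1$ fixed, maximal slope bounded above and $\chi_2$ bounded below, form a bounded family.

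\begin{lemma}\label{restrict}
The restriction of an extremal sheaf $F$ to a general hyperplane section $Y$ is balanced.
\end{lemma}

\begin{proof}
The sheaf $F|_Y$ is pure on $Y$ by \cite[Corollary 1.1.14]{HL}. Denote by $\chi'_j$ the invariants computed on $Y$. A sheaf $N$ on $Y$, viewed on $X$, has $\chi_0(N)=0$, $\chi_1(N)=\chi_0'(N)$ and $\chi_2(N)=\chi_1'(N)$.

Suppose that $F|_Y$ has a subsheaf $N$ with $\chi_1'(N)>0$. The preimage of $N(1)$ in $F(1)$ is an extension
\[
0\lra F\lra F'\lra N(1)\lra0,
\]
and $\chi_2(F')=\chi_2(F)+\chi_1'(N)+\chi_0'(N)$. Since $F\subset F'\subset F(1)$, the slopes of $F'$ lie in $[-1,1]$. Let $F^+\subset F'$ be the part of the Harder--Narasimhan filtration with positive slopes. Then
\[
\chi_1(F^+)\leq\chi_1(F^+\cap F)+\chi_0'(N)\leq\chi_0'(N).
\]
The sheaf $F^+(-1)\oplus F'/F^+$ is balanced and has the same multiplicity as $F$. Its $\chi_2$ equals $\chi_2(F')-\chi_1(F^+)>\chi_2(F)$, a contradiction.

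Suppose next that $F|_Y$ has a quotient $N$ with $\chi_1'(N)+\chi_0'(N)<0$. Let $F'$ be the kernel of $F\to N$. Then $\chi_2(F')=\chi_2(F)-\chi_1'(N)$, and the slopes of $F'$ lie in $[-2,0]$. Let $F^-=F'/K$ be the Harder--Narasimhan quotient with slopes $<-1$. The sheaf $F/K$ is an extension of $N$ by $F^-$. As $F$ is balanced,
\[
0\leq\chi_1((F/K)(1))=\chi_1(F^-(1))+\chi_0'(N).
\]
The balanced sheaf $K\oplus F^-(1)$ has $\chi_2$ equal to $\chi_2(F')+\chi_1(F^-(1))>\chi_2(F)$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{bog}
A balanced sheaf $F$ with $\chi_0(F)\leq24$ satisfies $24\chi_2(F)\leq5\chi_0(F)$.
\end{proposition}

\begin{proof}
We may assume that $F$ is extremal. If $n\geq3$, the assertion follows by induction from Lemma \ref{restrict}. So let $n=2$; then $\chi_2=\chi$ and $\omega_X=\OO_X$.

Refine the Harder--Narasimhan filtration of $F$ to a filtration with pure slope stable factors. Each factor is extremal, since otherwise we could increase the Euler characteristic of their direct sum. So we may assume that $F$ is slope stable. Being extremal, it is reflexive, hence Cohen--Macaulay. Its dual is slope stable, with $\chi(F^\vee)=\chi(F)$ and $\nu(F^\vee)=-1-\nu(F)$. Thus we may also assume that $\nu(F)\geq-\frac12$.

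If $H^2(F)\neq0$, there is a nonzero map $F\to\OO_X$. By Proposition \ref{stable} it is an isomorphism in codimension 1, hence an isomorphism. Then $\chi(F)=2$ and $\chi_0(F)=12$, and the inequality holds.

Suppose that $H^2(F)=0$. By the stability of $\OO_X$, also $H^0(F(-1))=0$. For a general curve section $Y$, Lemma \ref{restrict} and Theorem \ref{clifford} give
\[
\chi(F)\leq h^0(F)\leq h^0(F|_Y)\leq\tfrac5{24}\chi_0(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
We use induction on $n$. By hypothesis $F$ is balanced, $\chi_0(F)=24$, $\chi_1(F)=0$ and $\chi_2(F)\geq5$. By Proposition \ref{bog}, $F$ is extremal. Let $Y=\{y=0\}$ be a general hyperplane section. By Lemma \ref{restrict}, $F|_Y$ is balanced of slope $0$, hence slope semistable. By the stability of $\OO_X$, we have $H^0(F(-1))=0$. We claim that
\begin{equation}\label{chain}
5\leq\chi(F)\leq h^0(F)\leq h^0(F|_Y),\qquad F|_Y\simeq\EE_w|_Y\ \text{ for some }w\in\check Y .
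\end{equation}

If $n=2$, then $H^2(F)$ is dual to $\Hom(F,\OO_X)=0$. This gives the inequalities, and Theorem \ref{clifford} gives the isomorphism.

If $n\geq3$, the isomorphism holds by induction. So $\chi(F(t))-P_n(t)$ is a nonnegative constant, and $\chi(F)\geq5$. By Lemma \ref{basic}, the maps $H^i(F(t))\to H^i(F(t+1))$ are injective for $i\geq2$ and $t\geq0$. By Serre vanishing, $H^i(F)=0$ for $i\geq2$. This proves \eqref{chain}.

As $h^0(F|_Y)=5$, we get $\chi(F)=5$ and $H^0(F)\simeq H^0(F|_Y)$. By Lemma \ref{lift}, the surjection $\UU^\vee\to F|_Y$ lifts to a map $\varphi:\UU^\vee\to F$. It kills the sections in $L_w$, so it factors through $\EE_w$. Therefore the linear form $w$ annihilates the image of $\varphi$, which is nonzero. But $w|_A$ is a multiple of $y$, and $y$ is not a zero divisor on $F$. Hence $w|_A=0$, that is, $w\in\check X$.

We have obtained a map $E_w\to F$. Its cokernel is supported away from $Y$, so it has finite length. Its kernel then has multiplicity $0$, so it vanishes. Since $\chi(E_w)=\chi(F)$, the map is an isomorphism.
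\end{proof}

\section{The scheme structure of $M_X$}\label{scheme}

Let $Z$ be a noetherian scheme and $A\subset S^+\otimes\OO_Z$ a subbundle of rank $n+6$, $n\geq1$. It defines $Z$-schemes $X$ and $\check X$. We assume that all geometric fibres of $p:X\to Z$ are proper sections.

For a noetherian $Z$-scheme $Z'$, consider the $Z'$-flat coherent sheaves $F$ on $X\times_ZZ'$ whose geometric fibres are semistable with Hilbert polynomial $P_n$. If $n=1$, we require in addition that the Fitting ideal $\operatorname{Fitt}_4(R^1p_*F)$, which defines the locus $h^0\geq5$, be zero. Let $\mathcal M_X(Z')$ be the set of such sheaves, up to isomorphism and twist by line bundles on $Z'$.

\begin{theorem}\label{families}
The functor $\mathcal M_X$ is represented by $\check X$, with universal family $\{E_w\}$.
\end{theorem}

We first extend Proposition \ref{five} to local rings. We will use the following standard fact: a complex of finite free modules over a local ring is exact at a given term if its reduction modulo the maximal ideal is exact there. In particular, Lemma \ref{exact} holds over a local ring.

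\begin{lemma}\label{local}
Let $Z$ be the spectrum of a local ring $\Lambda$. Let $K\subset V\otimes\Lambda$ and $T\subset S^+\otimes\Lambda$ be direct summands of rank $5$ with $\gamma(T,A)\subset K$. Then $K=L_w$ for some $w\in\check X(\Lambda)$.
\end{lemma}

\begin{proof}
A bar will denote reduction to the algebraic closure of the residue field. Proposition \ref{five} applies to $(\bar K,\bar T)$. Put $R=\Sym_\Lambda A^*$, choose bases of $T$ and $K$, and define $M=\gamma(\cdot,a):T\to K$ and $\pi=(q(a),\cdot)|_K$ as before. Then $\pi M=0$.

By Cramer's rule, each row $\Delta\in K^*\otimes R_4$ of the adjugate matrix $\adj M$ satisfies $\pi\wedge\Delta=0$. The complex
\[
R_2\xrightarrow{\ \pi\ }K^*\otimes R_4\xrightarrow{\ \pi\wedge\ }\wedge^2K^*\otimes R_6
\]
is exact, because the components of $\bar\pi$ are coprime by Lemma \ref{factor}. Hence $\adj M=\lambda\otimes\pi$ with $\lambda\in T\otimes R_2$. As $\bar M$ has generic rank 4, $\bar\lambda\neq0$. Multiplication by $\pi$ is injective in every degree. So $(\det M)\pi=\pi M\adj M=0$ gives $\det M=0$, and then $M\adj M=0$ gives $M\lambda=0$.

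By Lemma \ref{exact}, $\lambda=q(a)w+ga$ with $w\in S^-\otimes\Lambda$, $g\in A^*$ and $w|_A=-2g$. Pairing with $T^\perp$, we see that $g$ lies in the kernel of the multiplication map
\[
A^*\lra\Hom\big(T^\perp,\ R_2/d_1(V\otimes\Lambda)\big)
\]
between free modules. Since $\PP(\bar A\cap\bar T)$ is contained in the $n$-dimensional scheme $\bar X$, the image of $\bar T^\perp$ in $\bar A^*$ has dimension at least 5. By Lemma \ref{factor}, the reduction of the multiplication map is injective. So the map itself is injective, and $g=0$.

Thus $w\in A^\perp$, $\bar w\neq0$, and $v\mapsto vw$ maps $V\otimes\Lambda$ to $T$. This map is surjective, because $\dim V\bar w\geq5$. Its kernel $L_w$ is a direct summand of rank 5, and it is isotropic since $v(vw)=Q(v)w$. Hence $w$ is the pure spinor of $L_w$, and it defines a point of $\check X(\Lambda)$. By \eqref{congr}, $\gamma(T,A)\subset L_w$. By Proposition \ref{five} and Nakayama's lemma, $\gamma(T,A)=K$. So $K=L_w$.
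\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
Let $\mathcal L$ be the tautological subbundle of $V\otimes\OO$ on $\check X$. The map $\mathcal L\to\UU^\vee$ on $\Sigma\times\check X$ is injective on the fibres over $\check X$, so its cokernel is flat over $\check X$. By \eqref{congr}, the cokernel is annihilated by the tautological linear form $w$. Locally on $\check X$, its restriction to $X\times_Z\check X$ is therefore its quotient by $9-n$ further linear forms. These form a regular sequence on each fibre, by the proof of Lemma \ref{basic}. So the sheaves $E_w$ form a flat family. For $n=1$, both $h^0$ and $h^1$ equal 5 on the fibres, and all sections lift because they come from $V$. Hence $R^1p_*$ is locally free of rank 5, and the Fitting condition holds. By Proposition \ref{stable}, we obtain a natural transformation $\check X\to\mathcal M_X$.

We now construct its inverse. After a base change, let $F\in\mathcal M_X(Z)$. By Theorems \ref{clifford} and \ref{maximal}, each geometric fibre of $F$ is some $E_w$. The sheaves $p_*F$ and $p_*(F(1))$ are locally free of ranks $5$ and $5n+19$, and they commute with base change. This follows from the vanishing in Lemma \ref{basic}, except for $p_*F$ when $n=1$. In that case $Rp_*F$ is locally given by a $5\times5$ matrix, whose entries generate the Fitting ideal and hence vanish.

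By Lemma \ref{lift}(ii), all sections of $\UU^\vee\otimes F$ on a fibre come from $V\otimes p_*F$. So $p_*(\UU^\vee\otimes F)$ is locally free and commutes with base change. The kernel $p_*(\UU\otimes F)$ of the surjection $V\otimes p_*F\to p_*(\UU^\vee\otimes F)$ is then a line bundle commuting with base change. After twisting $F$ by its inverse, we get a canonical map $\UU^\vee\to F$, which on each fibre is the surjection $\UU^\vee\to E_w$. Let $\mathcal K$ be the kernel of the induced surjection $V\otimes\OO_Z\to p_*F$. It is a subbundle of rank 5.

By Lemma \ref{basic}, the multiplication $p_*F\otimes A^*\to p_*(F(1))$ is surjective. Its kernel is a bundle of rank $5(n+6)-(5n+19)=11$. Consider the map
\[
S^+\otimes\OO_Z\lra p_*F\otimes A^*,\qquad s\longmapsto\gamma(s,\cdot)\bmod\mathcal K .
\]
It takes values in that bundle, since $\gamma(s,\cdot)$ is a section of $\UU(1)$. On a fibre its kernel is $T_w$, by Proposition \ref{five}, so its rank is 11. Hence it maps onto that bundle, and its kernel $\mathcal T$ is a subbundle of rank 5 with $\gamma(\mathcal T,A)\subset\mathcal K$.

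By Lemma \ref{local}, the section of $G(5,V)\times Z$ defined by $\mathcal K$ lies in the closed subscheme $\check X$. We thus get a point $w\in\check X(Z)$, whose formation commutes with base change. The induced map $E_w\to F$ of flat sheaves is an isomorphism on the fibres, hence an isomorphism. Conversely, if we start from $F=E_w$, then $\mathcal K=L_w$. So the two transformations are mutually inverse.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{families} with $Z=\operatorname{Spec}k$, Lemma \ref{basic} and Proposition \ref{stable}. For Fano threefolds it has the following consequence.

\begin{corollary}
Let $X$ be a prime Fano threefold of genus $7$ over an algebraically closed field. Assume that $X$ is smooth, or that the characteristic is zero and $X$ has factorial terminal singularities. Then $X$ is a proper section of $\Sigma$ and $M_X\simeq\check X$. If $X$ is smooth, $M_X$ is a smooth canonical curve of genus $7$.
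\end{corollary}

\begin{proof}
That $X$ is a proper section is Mukai's theorem, proved in this generality in \cite[Theorem 1.1]{BKM} and \cite[Theorem 1.2]{KT}. So Theorem \ref{main} applies.

For the last assertion we argue as in \cite[\S2]{IM}. By \eqref{image} and the definition of $\gamma$, the hyperplanes tangent to $\Sigma$ at $x$ form the space $\PP(Vx)=\PP^4$, and similarly for $\Sigma^-$. The conditions $w\in Vx$ and $x\in Vw$ are equivalent, both meaning that $\dim(L_x\cap L_w)=4$. If $\PP(B)$ were not transverse to $\Sigma^-$ at $w$, there would be a nonzero $x\in A\cap Vw$. Then $w\in B\cap Vx$, and $x$ would be a singular point of $X$.
\end{proof}

\begin{remark}\label{examples}
(i) Theorem \ref{main} fails for every section which is not proper. Such a section is not transverse, so $B$ contains a tangent hyperplane $w$, and $w\in\check X$. The support of $E_w$ is all of $X$, so its Hilbert polynomial has degree greater than $n$.

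(ii) On a threefold, $M_X$ can have dimension greater than 1. The coordinates $t_\varnothing,t_{12},t_{13}$ span a plane in $\Sigma^-$. Outside a $\PP^4$, the section $t_\varnothing=0$ of $\Sigma$ is a vector bundle over $G(2,5)$, with Pl\"ucker coordinates $t_{ij}$ \cite[\S2]{IM}. So these three forms cut $\Sigma$ in codimension 3. Adding four general linear forms, we get a proper threefold $X$ for which $M_X$ contains a plane.

(iii) The scheme $M_X$ can be non-reduced. Every section of codimension 2 is proper, since the hyperplane sections of $\Sigma$ are integral. If $\PP(B)$ is a line tangent to $\Sigma^-$ and not contained in it, then $M_X\simeq\operatorname{Spec}k[\varepsilon]/(\varepsilon^2)$.
\end{remark}

\begin{thebibliography}{BKM}

\bibitem[BKM]{BKM} A.~Bayer, A.~Kuznetsov, E.~Macr\`\i, \emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[vB]{vB} H.-Chr.~Graf v.~Bothmer, \emph{Generic syzygy schemes}, arXiv:math/0403432.

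\bibitem[BF]{BF} M.~C.~Brambilla, D.~Faenzi, \emph{Vector bundles on Fano threefolds of genus 7 and Brill--Noether loci}, Internat. J. Math. \textbf{25} (2014); arXiv:0810.3138.

\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[C]{C} C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia Univ. Press, 1954.

\bibitem[ES]{ES} F.~Eusen, F.-O.~Schreyer, \emph{A remark on a conjecture of Paranjape and Ramanan}, in: Geometry and arithmetic, Eur. Math. Soc., 2012.

\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[IM]{IM} A.~Iliev, D.~Markushevich, \emph{Elliptic curves and rank-2 vector bundles on the prime Fano threefold of genus 7}, Adv. Geom. \textbf{4} (2004); arXiv:math/0209094.

\bibitem[KT]{KT} A.~Kanemitsu, H.~Tanaka, \emph{Prime Fano threefolds in positive characteristic}, arXiv:2608.21263.

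\bibitem[K1]{K1} A.~Kuznetsov, \emph{Derived categories of the Fano threefolds $V_{12}$}, Math. Notes \textbf{78} (2005); arXiv:math/0310008.

\bibitem[K2]{K2} A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. \textbf{70} (2006), 447--547.

\bibitem[K3]{K3} A.~Kuznetsov, \emph{Derived categories of families of Fano threefolds}, arXiv:2202.12345.

\bibitem[LN]{LN} H.~Lange, P.~E.~Newstead, \emph{Bundles of rank 3 on curves of Clifford index 3}, arXiv:1211.6710.

\bibitem[L]{L} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[Mu1]{Mu1} S.~Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. \textbf{117} (1995), 1627--1644.

\bibitem[Mu2]{Mu2} S.~Mukai, \emph{Non-abelian Brill--Noether theory and Fano 3-folds}, arXiv:alg-geom/9704015.

\bibitem[S]{S} F.-O.~Schreyer, \emph{Syzygies of canonical curves and special linear series}, Math. Ann. \textbf{275} (1986), 105--137.

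\end{thebibliography}

\end{document}
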